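\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title{The alphabets of Mahler series in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In characteristic zero, a solution of a $k$-Mahler equation with
finitely many distinct coefficients is $k$-automatic. This fails in
characteristic $p$, and we determine exactly for which finite alphabets
it remains true. If such a series is not automatic, then $p\nmid k$ and
its coefficients run infinitely often through all of $u+\F_pv$ for some
$u$ and some $v\neq0$. In particular, a Mahler sequence modulo a prime is
either automatic or meets every residue class infinitely often. It
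follows that the set of residues it takes is computable. We also show
that the number of its subsequences along residue classes modulo $k^j$
is either bounded or at least $\exp(cj/\log j)$.
\end{abstract}
\maketitle

\section{Introduction}

Fix an integer $k\geq2$ and a field $K$. We write $g[n]$ for the
coefficient of $x^n$ in a series $g$. A power series $f\in K[[x]]$ is
\emph{$k$-Mahler} if
\begin{equation}\label{mahler}
a_0(x)f(x)+a_1(x)f(x^k)+\cdots+a_m(x)f(x^{k^m})=0
\end{equation}
for some polynomials $a_i\in K[x]$, not all zero. The \emph{$k$-kernel}
of $f$ is the set of sequences
\[
\bigl(f[k^jn+r]\bigr)_{n\geq0}\qquad(j\geq0,\ 0\leq r<k^j),
\]
and $f$ is \emph{$k$-automatic} if this set is finite. By a theorem of
Eilenberg \cite[Theorem 6.6.2]{AS}, this means that a finite automaton
computes $f[n]$ from the digits of $n$ in base $k$.

Every automatic series is a Mahler series (see \cite{Becker}), and it is
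a basic problem to recognize the automatic series among all solutions of
Mahler equations. Over $\F_p$ with $k=p$ the two classes coincide, which
is a form of Christol's theorem \cite{Christol}. Sufficient conditions on
the equation were given by Dumas \cite{Dumas} and Becker \cite{Becker}.
Adamczewski, Bell and Smertnig found a criterion that involves only the
set of coefficients.

\begin{thm}[{\cite[Theorem 11.1 and Proposition 11.3]{ABS}}]\label{abs}
Suppose that $K$ has characteristic zero, or that $K$ has characteristic
$p$ and $k$ is a power of $p$. A $k$-Mahler series over $K$ is
$k$-automatic if and only if it has finitely many distinct coefficients.
\end{thm}

As they point out, the statement is false in characteristic $p$ when
$p\nmid k$. A counterexample is the reduction modulo $p$ of
\begin{equation}\label{kary}
\sum_{n\geq0}b_k(n)x^n=\prod_{i\geq0}\frac1{1-x^{k^i}},
\end{equation}
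where $b_k(n)$ counts the partitions of $n$ into powers of $k$. This
leaves open what should replace Theorem \ref{abs} in positive
characteristic. For instance, must a $2$-Mahler series over $\F_3$ with
coefficients $0$ and $1$ be automatic?

The results we know on the values of non-automatic Mahler series modulo
$p$ concern special recurrences and small moduli. Extending computations
of Alkauskas, \.Zmija \cite{Zmija} proved that $b_2(n)$ is divisible by
$h$ infinitely often when $3\leq h\leq41$ and $8\nmid h$. He also proved
that $b_k(n)$, like some related sequences, meets every class modulo $h$
infinitely often when $2<h\leq k+1$. The question for general moduli is
raised in \cite{GKM}.

Our main result covers all Mahler equations, all bases and all fields of
positive characteristic.

\begin{thm}\label{main}
Let $K$ have characteristic $p>0$, and let $f\in K[[x]]$ be a $k$-Mahler
series with finitely many distinct coefficients. If $f$ is not
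$k$-automatic, then $p\nmid k$, and there are $u,v\in K$ with $v\neq0$
such that each of
\[
u,\ u+v,\ \dots,\ u+(p-1)v
\]
is equal to $f[n]$ for infinitely many $n$.
\end{thm}

We call a set $u+\F_pv$ with $v\neq0$ a \emph{line}. Lines turn out to be
the only obstruction to Theorem \ref{abs}.

\begin{corol}\label{alphabet}
Let $K$ have characteristic $p>0$, and let $\Sigma\subset K$ be finite.
The following are equivalent.
\begin{enumerate}
\item Every $k$-Mahler series with coefficients in $\Sigma$ is
$k$-automatic.
\item Either $p\mid k$, or $\Sigma$ contains no line.
\end{enumerate}
\end{corol}

For example, let $p$ be any odd prime. A set $S$ of nonnegative integers
is $k$-automatic if and only if $\sum_{n\in S}x^n$ satisfies a $k$-Mahler
equation modulo $p$. Thus a criterion of Christol's type holds in every
base, provided that the alphabet is a proper subset of $\F_p$.

In the other direction, non-automaticity is often easy to check, and
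Theorem \ref{main} then produces every residue.

\begin{corol}\label{products}
Suppose that $p\nmid k$. Let $R\in\F_p(x)$ satisfy $R(0)=1$ and have a
pole at $x=1$. Then every element of $\F_p$ occurs infinitely often as a
coefficient of $\prod_{i\geq0}R(x^{k^i})$.
\end{corol}

This applies to partitions into powers of $k$ with any number of colors
and, for odd $p$, to the corresponding overpartitions.

Over the integers it is undecidable whether a $k$-regular sequence, a
special kind of Mahler sequence, has a zero term \cite{ASreg}. Modulo a
prime the situation is different.

\begin{corol}\label{decide}
Let $f\in\F_p[[x]]$ be given by an equation \eqref{mahler} with
$a_0a_m\neq0$ and enough initial terms to determine the others. Then the
set $\{f[n]:n\geq0\}$ is computable from these data.
\end{corol}

The method also shows that an infinite kernel must grow almost
exponentially. Let $\kappa_f(j)$ be the number of distinct sequences
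$(f[k^jn+r])_{n\geq0}$ with $0\leq r<k^j$, so that $\kappa_f(j)\leq k^j$.

\begin{thm}\label{gap}
Let $f$ be a non-automatic series as in Theorem \ref{main}. There is a
constant $c>0$ such that $\kappa_f(j)\geq\exp(cj/\log j)$ for all large
$j$.
\end{thm}

The proofs rest on the behavior of denominators under the operator $U$
that extracts every $k$th coefficient. After $j$ steps the denominator
divides $(1-x^N)^j$ for a fixed $N$. In characteristic $p$ it can
therefore be cleared by a single binomial $1-x^H$ with $H=O(j)$. In
Section \ref{U} we use this to find many elements of the kernel whose
differences lie in a small space. In Section \ref{proofmain} we arrange
such elements into additive cubes and prove Theorem \ref{main}. Section
\ref{corollaries} contains the proofs of the corollaries, and Section
\ref{proofgap} that of Theorem \ref{gap}.

\section{Denominators and the $U$-operator}\label{U}

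Throughout this section and the next, $f$ is a non-automatic series as
in Theorem \ref{main}.

We first reduce to a finite field. Write $f=\sum_{i=1}^s\alpha_if_i$,
where the $\alpha_i\in K$ are linearly independent over $\F_p$ and
$f_i\in\F_p[[x]]$. Raising all coefficients in \eqref{mahler} to the
power $p^j$ shows that $\sum_i\alpha_i^{p^j}f_i$ is $k$-Mahler. The
$k$-Mahler series form a $K$-vector space, and the Moore determinant
$\det(\alpha_i^{p^{j-1}})_{1\leq i,j\leq s}$ is nonzero. So each $f_i$ is
$k$-Mahler over $K$. Applying a suitable $\F_p$-linear map $K\to\F_p$ to
the coefficients of its equation, we see that it is $k$-Mahler over
$\F_p$. We may now replace the $\alpha_i$ by a basis of $\F_{p^s}$, since
this changes the coefficients of $f$ by an additive injection.

We therefore assume that $K=\F_q$. Put $\A=K[x,x^{-1}]$. This is a
principal ideal domain in which every nonzero element divides $1-x^h$ for
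some $h\geq1$.

For $g\in K((x))$, $j\geq0$ and $r\in\mathbb Z$, define
\[
\sigma g=g(x^k),\qquad Ug=\sum_ng[kn]x^n,\qquad
U_r^jg=U^j(x^{-r}g)=\sum_ng[k^jn+r]x^n.
\]
These operators satisfy
\[
U(\sigma h\cdot g)=h\,Ug,\qquad U_u^iU_r^j=U^{i+j}_{r+k^ju},\qquad
g=\sum_{r=0}^{k-1}x^r\sigma U_r^1g.
\]
The series $U_r^jg$ with $0\leq r<k^j$ are the \emph{descendants of $g$
of depth $j$}. They generate the $\A$-module $U^j(\A g)$. By assumption,
$f$ has infinitely many descendants.

\begin{lem}\label{stable}
A finite-dimensional $K(x)$-subspace $Y$ of $K((x))$ is stable under $U$
if and only if it is stable under $\sigma$.
\end{lem}

\begin{proof}
Let $Y'$ be the $K(x)$-span of $\sigma Y$. Since $1,x,\dots,x^{k-1}$ is a
basis both of $K(x)$ over $K(x^k)$ and of $K((x))$ over $K((x^k))$, we
have $Y'=\bigoplus_{r=0}^{k-1}x^r\sigma Y$ and $\dim Y'=\dim Y$. Stability
under $U$ means $Y\subset Y'$, and stability under $\sigma$ means
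$Y'\subset Y$. Each is equivalent to $Y=Y'$.
\end{proof}

The $\sigma^if$ span a finite-dimensional space over $K(x)$. By Lemma
\ref{stable}, so do the descendants of $f$. Call their span $W$, and fix
a $U$-stable $K(x)$-subspace $V\subset W$, to be chosen later.

Let $L_j$ be the $\A$-module generated by the descendants of $f$ of depth
at most $j$. Then $L_{j+1}=L_j+UL_j$. For large $j$ the module $L_j$
spans $W$, so $L_{j+1}/L_j$ is finite and is killed by some $1-x^N$. If
$N\mid kN^*$, then
\[
(1-x^{N^*})UL_{j+1}=U\bigl((1-x^{kN^*})L_{j+1}\bigr)\subset L_{j+1},
\]
so $1-x^{N^*}$ kills $L_{j+2}/L_{j+1}$. Taking $N^*=N/\gcd(N,k)$
repeatedly, we find an integer $N$ \emph{prime to $k$} such that
\[
\tau:=1-x^N
\]
kills $L_{j+1}/L_j$ for all large $j$.

Next, $U$ induces surjective $K$-linear maps
\[
(L_{j+1}+V)/(L_j+V)\longrightarrow(L_{j+2}+V)/(L_{j+1}+V).
\]
These spaces are eventually finite, so the maps are eventually bijective.
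(A similar stabilization of indices underlies Willis's tidy subgroups
\cite{Willis}.) Choose $j_0$ so that all of this holds for $j\geq j_0$,
and put $M_j=L_{j_0+j}$ and $M=\bigcup_jM_j$. For $i,j\geq0$ and
$r\in\mathbb Z$ we then have
\begin{equation}\label{filtration}
\tau M_{j+1}\subset M_j,\qquad U_r^iM_j\subset M_{i+j},
\end{equation}
and the injectivity of the maps above gives
\begin{equation}\label{escape}
g\in M,\quad g\notin M_0+V\quad\Longrightarrow\quad U_r^ig\notin M_i+V.
\end{equation}

We call $g\in M$ \emph{singular} if $g\notin M_0+V$. By \eqref{escape},
all descendants of a singular series are singular. Let $\omega(g)$ be the
least $a\geq0$ with $\tau^ag\in M_0+V$. Then $g$ is singular exactly when
$\omega(g)\geq1$, and $\omega\leq j$ on $M_j$. Since $\tau$ divides
$\sigma\tau$, the identity $\tau^aU_r^1g=U_r^1((\sigma\tau)^ag)$ and
\eqref{filtration} give
\begin{equation}\label{step}
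\omega(U_r^1g)\leq\omega(g)+1.
\end{equation}

The $\A$-module $M_0$ is free. Its submodule $M_0\cap V$ is a direct
summand, because the quotient is torsion-free. Choose a basis
$e_1,\dots,e_d$ of $M_0$ such that $e_1,\dots,e_{d'}$ is a basis of
$M_0\cap V$. Each $g\in M$ has a unique expression
\begin{equation}\label{coordinates}
g=\sum_{i=1}^dR_ie_i,\qquad R_i\in\A[1/\tau].
\end{equation}
Let $\deg g$ be the least integer $b\geq0$ such that no $R_i$ has a pole
of order greater than $b$ at $0$ or at $\infty$. From now on, constants
may depend on all the choices made so far.

\begin{lem}\label{finite}
For a suitable integer $D$, the $K$-vector space
$B=\{g\in M:\deg g\leq D\}$ has the following properties.
\begin{enumerate}
\item It contains $f$ and the descendants of each of its elements. For
any $g\in M$, it contains the descendants of $g$ of depth $i$ as soon as
$k^i\geq\deg g$.
\item For each $a\geq0$ we have
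$\#(B\cap\tau^{-a}M_0)\leq q^{d(Na+2D+1)}$, and the set
$\{g\in B:\omega(g)\leq a\}$ is finite modulo $V$.
\item If $g\in B$ is singular and $a\geq0$, then all descendants of $g$
of sufficiently large depth have $\omega>a$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\deg g=b$ and $0\leq r<k$. For some $a$, the series
$(\sigma\tau)^ag$ is a $K$-linear combination of terms $x^ne_i$ with
$-b\leq n\leq kNa+b$. Hence $\tau^aU_r^1g$ is a combination of terms
$x^{n'}U_s^1e_i$ with $0\leq s<k$ and $-b/k-1\leq n'\leq Na+b/k+1$. So
$\deg U_r^1g\leq b/k+C$ for a constant $C$. Any
$D\geq\max(2C+1,\deg f)$ now satisfies (1).

If $g\in B$ and $\tau^aR_i\in\A$, then the exponents of $\tau^aR_i$ lie
in $[-D,Na+D]$. This applies to every $i$ when $\tau^ag\in M_0$, and to
every $i>d'$ when $\omega(g)\leq a$. That proves (2).

By (2), the set $\{g\in B:\omega(g)\leq a\}$ is contained in $M_i+V$ for
some $i$. So (3) follows from \eqref{escape}.
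\end{proof}

Since $f$ has infinitely many descendants, Lemma \ref{finite} shows that
\begin{equation}\label{unbounded}
M\not\subset\tau^{-a}M_0\qquad\text{for every }a\geq0.
\end{equation}
This already gives the first, and much easier, assertion of Theorem
\ref{main}. Indeed, suppose that $p\mid k$, so that $\tau^2$ divides
$\sigma\tau$. If $\tau^2M_j\subset M_0$, then
$\tau UM_j=U(\sigma\tau\cdot M_j)\subset M_1$, and so
$\tau^2M_{j+1}\subset M_0$. By induction this contradicts
\eqref{unbounded}. Hence $p\nmid k$.

Now let $J\geq2$ be an integer, and put $H=Np^e$, where $p^e$ is the
least power of $p$ with $p^e\geq J$. Since $1-x^H=\tau^{p^e}$, we have
\begin{equation}\label{H}
H=O(J),\qquad\gcd(H,k)=1,\qquad(1-x^H)M_J\subset M_0.
\end{equation}

\begin{lem}\label{branch}
There is a positive integer $\ell=O(\log J)$ with the following property.
For every singular $g\in B\cap M_J$ there are $r,r'\in[0,k^\ell)$ such
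that $r\equiv r'\pmod H$ and $U_r^\ell g-U_{r'}^\ell g$ is singular.
\end{lem}

\begin{proof}
Put $h=(1-x^H)g$, so that $\deg h\leq D+H$. If no descendant of $h$ were
singular, we would have
\[
(1-x^H)U^ig=U^i\bigl((1-x^{k^iH})g\bigr)\in U^i(\A h)\subset M_0+V
\]
for all $i$. This contradicts Lemma \ref{finite}(3).

Let $U_\rho^ih$ be a singular descendant of least depth, and let
$h=h_0,h_1,\dots,h_i$ be the chain of descendants leading to it. The
$h_\nu$ with $\log_k(D+H)\leq\nu<i$ lie in $B$ and have $\omega=0$. They
are distinct modulo $V$, since otherwise the chain could be shortened. By
Lemma \ref{finite}(2), we get $i\leq\log_k(D+H)+C'$ for a constant
$C'\geq0$ independent of $g$ and $J$.

Take $\ell=\lceil\log_k(D+H)+C'\rceil+1$, $r=\rho+k^{\ell-1}$ and
$r'=r-H$. Then $0\leq r'<r<k^\ell$. The series
$U_r^\ell g-U_{r'}^\ell g=U_r^\ell h$ is a descendant of $U_\rho^ih$, so
it is singular.
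\end{proof}

\begin{lem}\label{tree}
Let $g\in B\cap M_j$ be singular, and let $n\geq1$ and $m$ satisfy
$n\ell\leq m\leq J-j$. There is a set $\T$ of $2^n$ integers in
$[0,k^{n\ell})$ with the following property. Suppose that
$\rho,\rho'\in[0,k^m)$ are congruent modulo $H$, and that their residues
modulo $k^{n\ell}$ are distinct elements of $\T$. Then
$U_\rho^mg-U_{\rho'}^mg$ is a singular element of $B\cap M_m$.
\end{lem}

\begin{proof}
Lemma \ref{branch} selects two descendants of $g$ of depth $\ell$. Apply
it to each of them, and continue for $n$ rounds. Let $\T$ be the set of
indices of the $2^n$ descendants of depth $n\ell$ obtained in this way.

By \eqref{H}, the difference
$U_\rho^mg-U_{\rho'}^mg=U_\rho^m((1-x^{\rho-\rho'})g)$ lies in $M_m$. It
also lies in $B$. Suppose that the choices leading to $\rho$ and $\rho'$
first differ in round $\nu+1$. Then
\[
\rho=\alpha+k^{\nu\ell}(r+k^\ell u),\qquad
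\rho'=\alpha+k^{\nu\ell}(r'+k^\ell u'),
\]
where $0\leq\alpha<k^{\nu\ell}$ and $r,r'$ are the indices chosen in that
round. Since $r\equiv r'\pmod H$ and $\gcd(H,k)=1$, we have
$u\equiv u'\pmod H$.

Let $G,G'$ be the two descendants chosen in round $\nu+1$, and put
$i=m-(\nu+1)\ell$. Then
\[
U_\rho^mg-U_{\rho'}^mg
=U_u^i(G-G')+U_u^i\bigl((1-x^{u-u'})G'\bigr).
\]
As $G-G'$ is singular, the first term is outside $M_i+V$ by
\eqref{escape}. The second term is in $M_i$ by \eqref{H}. So their sum is
singular.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

There are only finitely many lines in $K$. It therefore suffices to find,
for every $T$, a line contained in $\{f[n]:n\geq T\}$.

Fix a nonprincipal ultrafilter $\mathcal U$ on the positive integers. We
measure the support of $g\in K((x))$ by the logarithmic density
\[
\|g\|=\lim_{X\to\mathcal U}\frac1{\log X}
\sum_{\substack{1\leq n\leq X\\ g[n]\neq0}}\frac1n.
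\]
It is unchanged by nonzero scalars and satisfies
\begin{equation}\label{norm}
\|g+h\|\leq\|g\|+\|h\|,\qquad\|xg\|=\|g\|,\qquad
\|g\|=\frac1k\sum_{r=0}^{k-1}\|U_r^1g\|.
\end{equation}
We apply Section \ref{U} with
\[
V=\{g\in W:\|(1-x^h)g\|=0\text{ for some }h\geq1\}.
\]
This is a $K(x)$-subspace, because every nonzero element of $\A$ divides
some $1-x^h$. It is stable under $U$, because
$(1-x^h)Ug=U((1-x^{kh})g)$. Choose a multiple $N'$ of $N$ such that
\begin{equation}\label{P}
P:=1-x^{N'}\quad\text{satisfies}\quad\|Pe_i\|=0\quad(1\leq i\leq d').
\end{equation}

The proof splits according to whether $f$ has a singular descendant.

\subsection*{First case: some descendant of $f$ is singular}

We build an additive cube of descendants, and then show that many of its
edges have a nonzero coefficient in the same place. The cube comes from
the pigeonhole argument in Hilbert's cube lemma \cite{Hilbert}.

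\begin{lem}\label{cube}
Let $J$ be sufficiently large, and put $s=\lfloor(\log J)^{3/4}\rfloor$.
There are a series $g_0$ and singular series $g_1,\dots,g_s\in B\cap M_J$
such that
\[
g_0+\varepsilon_1g_1+\cdots+\varepsilon_sg_s
\]
is a descendant of $f$ for all
$\varepsilon_1,\dots,\varepsilon_s\in\{0,1\}$.
\end{lem}

\begin{proof}
Put $m_0=0$ and $m_{\nu+1}=m_\nu+n_\nu\ell$, where $n_\nu$ is the least
integer with
\[
2^{n_\nu}>H\cdot\#(B\cap M_{m_\nu})^\nu.
\]
For $\nu<s$, Lemma \ref{finite}(2) gives $n_\nu=O((m_\nu+1)\log J)$.
Hence $m_{\nu+1}+1\leq C(\log J)^2(m_\nu+1)$ for a constant $C$. It
follows that $m_s\leq J/2$ when $J$ is large.

We prove the following by induction on $\nu\leq s$. If $g\in B\cap M_j$
is singular and $j+m_\nu\leq J$, then the descendants of $g$ of depth
$m_\nu$ include a cube
\[
\{g_0+\varepsilon_1g_1+\cdots+\varepsilon_\nu g_\nu:
\varepsilon_i\in\{0,1\}\}
\]
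whose edges $g_1,\dots,g_\nu$ are singular elements of $B\cap M_{m_\nu}$.
For $\nu=0$ we take $g_0=g$.

Suppose that the statement holds for $\nu$ and that $j+m_{\nu+1}\leq J$.
Take $\T$ from Lemma \ref{tree}, with $n=n_\nu$ and $m=m_{\nu+1}$. For
each $t\in\T$, apply the induction hypothesis to $U_t^{n\ell}g$. We get a
$\nu$-dimensional cube with base point $U_{\rho_t}^mg$, where
$\rho_t\equiv t\pmod{k^{n\ell}}$. By the choice of $n$, two distinct
elements $t,t'\in\T$ give the same list of edges and satisfy
$\rho_t\equiv\rho_{t'}\pmod H$. By Lemma \ref{tree}, the difference of
the two base points is a singular element of $B\cap M_m$. We take it as
$g_{\nu+1}$, which completes the induction.

To finish, apply the statement with $\nu=s$ to a fixed singular
descendant of $f$.
\end{proof}

To bound the supports of the edges from below, we put
\[
\|g\|_*=\inf_{w\in M\cap V}\|g+w\|\qquad(g\in M).
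\]
This is again subadditive, is unchanged by multiplication by $x$ or by a
nonzero scalar, and depends only on $g$ modulo $V$. From \eqref{norm} we
obtain
\begin{equation}\label{average}
\|g\|\geq\|g\|_*\geq\frac1k\sum_{r=0}^{k-1}\|U_r^1g\|_*.
\end{equation}

\begin{lem}\label{positive}
If $g\in M$ and $\|g\|_*=0$, then $g\in V$.
\end{lem}

\begin{proof}
The set $Z=\{g\in M:\|g\|_*=0\}$ is an $\A$-module, and it is $U$-stable
by \eqref{average}. Its $K(x)$-span consists of the series
$z/(1-x^{kh})$ with $z\in Z$ and $h\geq1$. This span is $U$-stable, and
hence $\sigma$-stable by Lemma \ref{stable}. So for $g\in Z$ there is an
$h$ such that $G=(1-x^h)g$ satisfies $\sigma G\in Z$.

Let $w\in M\cap V$. For a large power $Q$ of $p$ we have
$(1-x^{NQ})w=\tau^Qw\in M_0\cap V$. Since $P$ divides $\sigma P$,
\eqref{P} gives $\|\sigma P\cdot(1-x^{NQ})w\|=0$. Also $k\nmid NQ$, so
the series $\sigma(PG)$ and $x^{NQ}\sigma(PG)$ have disjoint supports.
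Therefore
\[
\frac2k\|PG\|=\|\sigma P\cdot(1-x^{NQ})(\sigma G+w)\|
\leq4\|\sigma G+w\|.
\]
Taking the infimum over $w$ gives $\|PG\|=0$. Thus $g\in V$.
\end{proof}

\begin{lem}\label{support}
There is a constant $c>0$ such that, for all $J\geq1$, every singular
$g\in B\cap M_J$ satisfies $\|g\|\geq c/\sqrt{\log 2J}$.
\end{lem}

\begin{proof}
For $a\geq1$, let $\eta(a)$ be the least value of $\|g\|_*$ on the set
$\{g\in B:1\leq\omega(g)\leq a\}$, with $\eta(a)=1$ if this set is empty.
The function $\eta$ is nonincreasing. It is positive by Lemmas
\ref{finite}(2) and \ref{positive}.

Take $g$ in this set, and let $Q$ be the least power of $p$ with
$Q\geq a$. By \eqref{average}, every element of $M$ has a descendant of
depth one for which $\|\cdot\|_*$ is no larger. Starting at $g$, follow
such descendants until $\omega$ first exceeds $Q$. This must happen by
Lemma \ref{finite}(3). By \eqref{step}, we arrive at a series $G\in B$
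with
\[
\omega(G)=Q+1,\qquad\|G\|_*\leq\|g\|_*.
\]
The series $h=\tau^QG=(1-x^{NQ})G$ then satisfies
\[
\omega(h)=1,\qquad\deg h\leq D+Npa,\qquad\|h\|_*\leq2\|g\|_*.
\]
Follow descendants of $h$ in the same way for
$i=\lceil\log_k(D+Npa)\rceil$ steps. We reach a singular element of $B$
with $\omega\leq i+1$. This proves that
\[
\eta(a)\geq\tfrac12\eta(a'),\qquad a'=\lceil\log_k(D+Npa)\rceil+1.
\]
For all large $a$ we have $a'<a$ and $4\log2a'\leq\log2a$. Choose $c>0$
so that $\eta(a)\geq c/\sqrt{\log2a}$ for the finitely many other $a$.
Induction gives the same bound for every $a$. The lemma follows, since
$\omega\leq J$ on $M_J$.
\end{proof}

Take the cube of Lemma \ref{cube}. When $J$ is large, Lemma
\ref{support} gives
\[
\sum_{i=1}^s\|g_i\|\geq\frac{cs}{\sqrt{\log2J}}>(p-1)(q-1).
\]
So there are infinitely many $n\geq1$ for which more than $(p-1)(q-1)$ of
the coefficients $g_1[n],\dots,g_s[n]$ are nonzero. For such an $n$, at
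least $p-1$ of them are equal to one and the same $v\neq0$. Every element
of the line $g_0[n]+\F_pv$ is then the $n$th coefficient of a descendant
of $f$, and so equals $f[n']$ for some $n'\geq n$. This settles the first
case.

\subsection*{Second case: no descendant of $f$ is singular}

Here we use long gaps in the series $Pe_i$. A run of equal terms is
turned into an arithmetic progression of values in
\cite[Section 2]{Zmija}, and our argument extends that idea to arbitrary
equations. We need a simple coloring lemma.

\begin{lem}\label{color}
Suppose that the integers in $[0,p^E)$ are colored with fewer than
$(p/(p-1))^E$ colors. Then for some $e$ with $0\leq e<E$ there are $p$
integers of the same color that are congruent modulo $p^e$ and pairwise
incongruent modulo $p^{e+1}$.
\end{lem}

\begin{proof}
Otherwise, for every $e<E$, a color meets at most $p-1$ of the classes
modulo $p^{e+1}$ inside any class modulo $p^e$. Each color is then used
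at most $(p-1)^E$ times, so not all $p^E$ integers are colored.
\end{proof}

In the present case $M\subset M_0+V$. So in \eqref{coordinates} we always
have $R_i\in\A$ for $i>d'$. Every descendant $g$ of $f$ therefore
decomposes as
\begin{equation}\label{split}
g=g'+g'',\qquad g'=\sum_{i\leq d'}R_ie_i,\qquad g''\in B\cap M_0.
\end{equation}
The set $B\cap M_0$ is finite. Choose $E$ with
\[
(p/(p-1))^E>q^{N'\cdot\#(B\cap M_0)},
\]
and put $\Lambda=2D+N'p^E$.

Let $y_i=Pe_i$ for $i\leq d'$. By \eqref{P}, the union of the supports of
the $y_i$ has density zero. Hence, for any $T\geq0$, the set
\[
S=\{t\geq T:y_i[n]=0\text{ whenever }i\leq d'\text{ and }
t\leq n\leq t+\Lambda\}
\]
is infinite. For $t\in S$, define a $K(x)$-linear form
$\phi_t:W\to K(x)$ by
\[
\phi_t(e_i)=\frac1P\sum_{n<t}y_i[n]x^n\quad(i\leq d'),\qquad
\phi_t(e_i)=0\quad(i>d').
\]
For $g\in M$, let $\lambda_t(g)$ be the least $a\geq0$ with
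$P^a\phi_t(g)\in\A$. This exists because $\tau$ divides $P$.

\begin{lem}\label{orders}
There is a $t\in S$ such that every integer $a\geq2$ is equal to
$\lambda_t(g)$ for some descendant $g$ of $f$.
\end{lem}

\begin{proof}
For $g\in V$ we have $\phi_t(g)\to g$ in $K((x))$ as $t\to\infty$. So the
forms $\phi_t$ with $t\in S$ have no common nonzero kernel vector in $V$.
Each of the first $d'$ coordinate forms in \eqref{coordinates} is
therefore a finite $K(x)$-linear combination of them.

Suppose that every $\lambda_t$ were bounded on $M$. Then the coordinates
of all elements of $M$ would have a common denominator. As they lie in
$\A[1/\tau]$, this denominator could be taken to be a power of $\tau$,
contrary to \eqref{unbounded}. So some $\lambda_t$ is unbounded on $M$.

For this $t$, let $\mu_j$ be the maximum of $\lambda_t$ on $M_j$. It is
attained at a descendant of $f$, because such descendants generate $M_j$.
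We have $\mu_0\leq1$, and $\mu_{j+1}\leq\mu_j+1$ since
$PM_{j+1}\subset M_j$. As the sequence $\mu_j$ is unbounded, it takes
every value $a\geq2$.
\end{proof}

Fix $t$ as in Lemma \ref{orders}. Color an integer $z\in[0,p^E)$ by the
list of coefficients
\[
G[b+N'z]\qquad(G\in B\cap M_0,\quad t+D\leq b<t+D+N').
\]
Lemma \ref{color} gives an exponent $e$ and integers
\[
z_j=z+p^eu_j\in[0,p^E)\qquad(0\leq j<p)
\]
of the same color, where $0\leq z<p^e$ and the $u_j\geq0$ represent all
classes modulo $p$.

Choose a descendant $g$ of $f$ with $\lambda_t(g)=p^e+1$, and put
$\phi=\phi_t(g)$. Since $\deg g\leq D$, the rational function $\phi$ has
degree less than $t+D$ at infinity. For the same reason, the definition
of $S$ shows that the series $g'$ in \eqref{split} satisfies
\begin{equation}\label{agree}
g'[n]=\phi[n]\qquad(n\leq t+\Lambda-D).
\end{equation}

Consider $\psi=P^{p^e}\phi=(1-x^{N'p^e})\phi$. We have $P\psi\in\A$ and
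$\psi\notin\A$. Thus the coefficients $\psi[n]$ with $n\geq t+D+N'p^e$
have period $N'$ and are not all zero. Since
$\psi[n+N'p^e]=\phi[n+N'p^e]-\phi[n]$, there are $v\neq0$ and
$b\in[t+D,t+D+N')$ such that
\[
\phi[n+N'p^e]-\phi[n]=v\qquad(n\geq b,\ n\equiv b\!\!\pmod{N'}).
\]

The integers $n_j=b+N'z_j$ lie between $T$ and $t+\Lambda-D$. By
\eqref{split} and \eqref{agree},
\[
g[n_j]=g''[n_j]+\phi[b+N'z]+u_jv.
\]
The term $g''[n_j]$ does not depend on $j$, because the $z_j$ have the
same color. So $g[n_0],\dots,g[n_{p-1}]$ form a line, and each of them
equals $f[n]$ for some $n\geq T$. This settles the second case and proves
Theorem \ref{main}. \qed

\section{Proof of Corollaries \ref{alphabet}, \ref{products} and
\ref{decide}}\label{corollaries}

We start with Corollary \ref{products}. The product $f$ satisfies
$f=R\cdot\sigma f$, so it is $k$-Mahler. Put
$\Pi_j=\prod_{i<j}R(x^{k^i})$. Then $f=\Pi_j\cdot\sigma^jf$, and hence
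$U_r^jf=(U_r^j\Pi_j)f$. The function
\[
\Pi_j=\sum_{r=0}^{k^j-1}x^r\sigma^j(U_r^j\Pi_j)
\]
has a pole of order at least $j$ at $x=1$. Since $p\nmid k$, the
substitution $\sigma$ preserves orders at $x=1$. So one of the rational
functions $U_r^j\Pi_j$ has a pole of order at least $j$ there. As $j$ is
arbitrary, $f$ is not automatic. The only line in $\F_p$ is $\F_p$
itself, and Theorem \ref{main} gives the result. \qed

\medskip

In Corollary \ref{alphabet}, the implication from (2) to (1) is Theorem
\ref{main}. Conversely, suppose that $p\nmid k$ and that $\Sigma$
contains a line $u+\F_pv$. We have just seen that the reduction of
\eqref{kary} modulo $p$ is not automatic. Therefore
\[
\frac u{1-x}+v\prod_{i\geq0}\frac1{1-x^{k^i}}
\]
is a non-automatic $k$-Mahler series with coefficients in $\Sigma$. \qed

\medskip

For Corollary \ref{decide}, we represent series as $\F_p(x)$-linear
combinations of $f,\sigma f,\dots,\sigma^{m-1}f$. Since $a_0a_m\neq0$,
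equation \eqref{mahler} allows us to apply $\sigma$ and each $U_r^1$ to
such a representation effectively.

We can also test whether a represented series $g$ is zero. Linear algebra
gives a nontrivial relation $\sum_{i=0}^mc_i\,\sigma^ig=0$ with
$c_i\in\F_p[x]$. If $g\neq0$, then two nonzero terms of this relation
have the same order at $x=0$, so the order of $g$ is at most the largest
degree of the $c_i$. Finitely many coefficients therefore decide whether
$g=0$.

Now run two procedures in parallel. The first lists the coefficients of
$f$, and stops when all $p$ values have appeared. The second lists the
descendants of $f$, and stops when its list is closed under
$U_0^1,\dots,U_{k-1}^1$; the values of $f$ are then the constant terms of
the listed series. The second procedure stops if $f$ is automatic, and by
Theorem \ref{main} the first stops otherwise. \qed

\section{Proof of Theorem \ref{gap}}\label{proofgap}

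We apply Section \ref{U} with $V=0$. The set $B\cap M_0$ is finite, so
$f$ has a singular descendant $g$, say of depth $j_1$. Then
$g\in B\cap M_{j_1}$.

Let $J$ be large, and use Lemma \ref{tree} with $m=J-j_1$ and
$n=\lfloor m/\ell\rfloor$. Some class modulo $H$ contains at least
$2^n/H$ elements $\rho$ of $\T$. The corresponding series $U_\rho^mg$ are
descendants of $f$ of depth $J$. They are distinct, because their
differences are singular. Since $\ell=O(\log J)$ and $H=O(J)$, we
conclude that
\[
\kappa_f(J)\geq2^n/H\geq\exp(cJ/\log J)
\]
for some $c>0$ and all large $J$. \qed

\section{Concluding Remarks}

Two questions are not answered here. The first concerns frequencies.
Theorem \ref{main} says only that each point of a line occurs infinitely
often. In the first case of the proof the points occur with positive
upper logarithmic density, but the second case gives no such bound. That
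case would disappear if every Mahler series over $\F_q$ with $\|f\|=0$
were automatic. Is this so?

The second concerns composite moduli, which are included in the
conjecture of \cite{GKM} but not in our results. If a Mahler series with
integer coefficients is not automatic modulo $p$, must its coefficients
meet every residue class modulo every power of $p$?

\begin{thebibliography}{99}

\bibitem{ABS} B. Adamczewski, J. Bell and D. Smertnig, \emph{A height gap
theorem for coefficients of Mahler functions}, J. Eur. Math. Soc.
\textbf{25} (2023); arXiv:2003.03429.

\bibitem{ASreg} J.-P. Allouche and J. Shallit, \emph{The ring of
$k$-regular sequences}, Theoret. Comput. Sci. \textbf{98} (1992),
163--197.

\bibitem{AS} J.-P. Allouche and J. Shallit, \emph{Automatic Sequences:
Theory, Applications, Generalizations}, Cambridge University Press, 2003.

\bibitem{Becker} P.-G. Becker, \emph{$k$-regular power series and
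Mahler-type functional equations}, J. Number Theory \textbf{49} (1994),
269--286.

\bibitem{Christol} G. Christol, \emph{Ensembles presque p\'eriodiques
$k$-reconnaissables}, Theoret. Comput. Sci. \textbf{9} (1979), 141--145.

\bibitem{Dumas} P. Dumas, \emph{R\'ecurrences mahl\'eriennes, suites
automatiques, \'etudes asymptotiques}, Th\`ese, Universit\'e Bordeaux I,
1993.

\bibitem{GKM} W. Gasarch, E. Kaplitz and E. Metz, \emph{How does
$a_n=a_{n-1}+a_{\lfloor n/2\rfloor}$ behave mod $M$?}, Open Problems
Column, ACM SIGACT News (2022).

\bibitem{Hilbert} D. Hilbert, \emph{Ueber die Irreducibilit\"at ganzer
rationaler Functionen mit ganzzahligen Coefficienten}, J. Reine Angew.
Math. \textbf{110} (1892), 104--129.

\bibitem{Willis} G. Willis, \emph{The structure of totally disconnected,
locally compact groups}, Math. Ann. \textbf{300} (1994), 341--363.

\bibitem{Zmija} B. \.Zmija, \emph{Recurrence sequences connected with the
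$m$-ary partition function and their divisibility properties}, J. Number
Theory \textbf{211} (2020); arXiv:1710.04303.

\end{thebibliography}

\end{document}
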